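\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\def\e{\mathrm{e}}
\let\set\mathbb
\let\cal\mathcal
\def\Qb{\bar{\set Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title{D-finite Numbers over Generic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
D-finite numbers are the limits of convergent P-recursive sequences. Huang and Kauers asked whether they are closed under division, under evaluation of D-finite functions, and under taking roots of such functions. We show that all three answers are negative over $K(t)$, for every countable field $K$ and all but countably many complex numbers~$t$. For functions defined over the algebraic numbers we obtain exact criteria: $1/f(t)$ is D-finite if and only if $f'/f$ is algebraic, and only polynomials map D-finite numbers to D-finite numbers. The proofs rest on a description of how the limit of an arbitrary P-recursive sequence depends on a parameter, and on an arithmetic result: a transcendental entire D-finite function takes algebraic values of bounded degree at only finitely many algebraic points of bounded degree.

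\medskip\noindent
{\em Keywords:} D-finite numbers; P-recursive sequences; Stokes matrices; Harris--Sibuya theorem; Schneider--Lang theorem.

\medskip\noindent
Mathematics Subject Classification 2020: 11J81, 33F10, 34M35, 34M40
\end{abstract}

\section{Introduction}

Quotients, compositions and compositional inverses of algebraic functions are algebraic. Correspondingly, the algebraic numbers form a field which contains the values and the roots of all algebraic functions defined over it. D-finite functions, the solutions of linear differential equations with polynomial coefficients, have none of these three closure properties. For instance, Harris and Sibuya~\cite{HS} proved that the reciprocal of a D-finite function $f$ is D-finite only when $f'/f$ is algebraic.

Huang and Kauers~\cite{HK} proposed the following class of numbers as a counterpart of the D-finite functions. It is closely related to the holonomic constants of Flajolet and Vall\'ee~\cite{FV} and of van der Hoeven~\cite{vdH}.

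\begin{definition}
Let $\set F$ be a subfield of $\set C$. We write $\cal D_{\set F}$ for the ring of limits of those convergent sequences in $\set F$ which satisfy a nontrivial linear recurrence with coefficients in $\set F[n]$. Its elements are the \emph{D-finite numbers} over~$\set F$.
\end{definition}

They asked when the reciprocal of a D-finite number is D-finite, whether the value of a D-finite function at a D-finite number is D-finite, and whether the roots of a D-finite function are. The failure of these properties for functions does not decide the matter, because limits of recurrences are much more flexible than solutions of differential equations. For example,
\begin{equation}\label{EQ:sin}
\frac{\pi}{\sin\pi t}=\frac1t+\sum_{n=1}^\infty\frac{(-1)^n\,2t}{t^2-n^2}
\end{equation}
belongs to $\cal D_{\set Q(t)}$ for all $t\notin\set Z$, although it is not a D-finite function of~$t$.

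In this paper we answer the three questions for generic fields. Let $K\subseteq\set C$ be a countable field, and let $\set F_t$ be the algebraic closure of $K(t)$ in~$\set C$. By \emph{almost all} $t$ we mean all but countably many. We prove the following.
\begin{enumerate}
\item For almost all $t$, the ring $\cal D_{\set F_t}$ contains $\log t$ and $\e^t$, but it contains neither $1/\log t$, nor $\e^{\e^t}$, nor any solution $z$ of $J_0(z)=t$ (Corollary~\ref{COR:main}).
\item Let $K=\set Q$, and let $f\in\Qb[[z]]$ be nonzero, convergent and D-finite. For almost all $t$, we have $1/f(t)\in\cal D_{\set F_t}$ if and only if $f'/f$ is algebraic (Theorem~\ref{THM:recip}). So the Harris--Sibuya theorem holds for numbers.
\item Let $K=\set Q$, and let $f$ be D-finite over $\Qb$ but not a polynomial. For almost all $t$, the function $f$ maps some element of $\cal D_{\set Q(t)}$ to a number outside $\cal D_{\set F_t}$ (Theorem~\ref{THM:values}).
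\end{enumerate}
These are functional versions of the questions, in the way that Ax's theorem~\cite{Ax} is a functional version of Schanuel's conjecture. They show that none of the three closure properties holds for general~$\set F$. They do not settle the case $\set F=\set Q$, and in particular we do not decide whether $1/\log2\in\cal D_{\set Q}$.

The main tool is Theorem~\ref{THM:tame}, which lists restrictions on every analytic function whose values are D-finite numbers. It makes no assumption on the recurrences, so we have to allow irregular singularities with several levels and with resonances. The dependence of Stokes matrices on parameters is a classical subject~\cite{BV,Dr}, and the algebraic nature of their monodromy is expressed by Boalch's local system of wild character varieties~\cite{Bo}. Section~\ref{SEC:systems} follows these ideas. We give proofs because we need to know where the poles are and how fast the functions grow. Cloitre~\cite{Cl} has recently studied limits as functions of a parameter for recurrences in which the parameter is a shift of the index.

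Example~\eqref{EQ:sin} shows that the second statement must depend on arithmetic: it fails for $f=\sin\pi z$, which is D-finite over $\set Q(\pi)$. The input we need is Theorem~\ref{THM:finite}, which involves no generic parameter. It implies that a transcendental entire D-finite function over $\Qb$ takes rational values at only finitely many rational points. For E-functions, the Siegel--Shidlovskii theory~\cite{Sh} gives more. For general linear systems, theorems of Schneider--Lang type, such as those discussed by Gasbarri~\cite{Ga}, bound the number of points at which the whole solution vector is algebraic. Here only a single value is assumed to be algebraic, and nothing is assumed about the initial values.

\section{Differential Systems with a Parameter}\label{SEC:systems}

Let $\set A$ be an algebraic closure of the rational function field $K(s)$. We consider a system
\begin{equation}\label{EQ:system}
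D_zY=AY,\qquad A\in\set A(z)^{n\times n},
\end{equation}
near the points $p=0$ and $p=1$. There we use the coordinate $x$ given by $z=x^{-m}$ and $z=1-x^{-m}$, respectively. The local objects below exist once for each~$p$, which we omit from the notation.

Apply the Hukuhara--Turrittin theorem~\cite[Theorem~3.1]{PS} and truncate the formal gauge transformation at a high order. This gives $m$ and $P\in\mathrm{GL}_n(\set A(x))$ such that substituting $PY$ for $Y$ turns \eqref{EQ:system} into
\begin{equation}\label{EQ:normal}
D_xY=(Q'+L/x+R)\,Y,\qquad R=\sum_{l\ge2}R_lx^{-l}.
\end{equation}
Here $Q=\diag(q_1I,q_2I,\dots)$ with distinct $q_i\in x\set A[x]$, the matrix $L=\diag(L_1,L_2,\dots)$ is free of~$x$, and no two eigenvalues of $L$ differ by a nonzero integer. For $i\ne j$, let $c_{ij}x^{\kappa_{ij}}$ be the leading term of $q_i-q_j$.

There is a unique formal solution $\hat Hx^L\e^Q$ with $\hat H=I+\sum_{k\ge1}H_kx^{-k}$. Indeed, comparing coefficients in
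\begin{equation}\label{EQ:H}
\hat H'=(Q'+L/x+R)\hat H-\hat H(Q'+L/x)
\end{equation}
expresses the blocks $\kappa_{ij}c_{ij}H_k^{ij}$ ($i\neq j$) and $(k+\ad L_i)H_k^{ii}$ linearly in terms of $H_0=I,\dots,H_{k-1}$.

Let $Z(s)$ consist of $0$, $1$ and the poles of~$A$. We choose a finite set $\cal S\subseteq\bar K$ so large that the following holds on the universal covering $\Omega$ of $\set C\setminus\cal S$. The finitely many elements of $\set A$ occurring above are holomorphic functions (with denominators taken monic), the $c_{ij}$ and the leading coefficient of $\det P$ have no zeros, and the points of $Z(s)$ remain distinct. We also write $s$ for a point of~$\Omega$.

Call $s$ \emph{resonant} if two eigenvalues of $L(s)$ differ by a nonzero integer. The resonant points form a closed discrete set $\Sigma\subseteq\Omega$. They solve equations $\lambda(s)=k$ with $k\in\set Z$, for finitely many nonconstant algebraic functions~$\lambda$, so they lie above points of bounded degree over~$K$. By \eqref{EQ:H}, the $H_k$ are meromorphic with poles in~$\Sigma$.

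A direction $\theta\in\set R$ is \emph{singular for $(i,j)$} if $c_{ij}\e^{\mathrm i\kappa_{ij}\theta}<0$, and \emph{singular} if it is singular for some pair. We use the following classical result, for one value of $s$ at a time; see~\cite{LR} and~\cite[Chapters~7 and~8]{PS}.

\begin{theorem}[Multisummation]\label{THM:multi}
Let $s\notin\Sigma$. In every nonsingular direction $\theta$, the series $\hat H$ has a multisum $H_\theta=H_{\theta+2\pi}$. It is asymptotic to $\hat H$ on the ray $\arg x=\theta$, and $Y_\theta=H_\theta x^L\e^Q$ is a fundamental solution of \eqref{EQ:normal}. As $\theta$ varies, $Y_\theta$ changes only at singular directions~$d$. There it is multiplied from the right by a constant matrix $I+N$, where $N^{ij}=0$ unless $d$ is singular for $(i,j)$. Multisummation respects sums and products, and it agrees with the usual sum on convergent series.
\end{theorem}

To compare different values of $s$, we use a grid of directions. Let $\nu$ be a common multiple of the $\kappa_{ij}$, and put $\theta_k=\theta_0+k\pi/(2\nu)$ for $k\in\set Z$. Every point of $\Omega$ has a small disk $B$ around it such that, for suitable $\theta_0$, no $\theta_k$ is singular for any $s\in\bar B$. Since the grid is invariant under shifts by $\pi/(2\kappa_{ij})$, the numbers $\re(c_{ij}\e^{\mathrm i\kappa_{ij}\theta_k})$ are then nonzero. Write $i\prec_kj$ if this number is negative. This is a total order, independent of $s\in B$.

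Let $U_k$ be the group of matrices $I+N$ with $N^{ij}=0$ unless $i\prec_kj$. Let $V_k$ be the set of matrices $I+N$ with $N^{ij}=0$ unless $(i,j)$ has a singular direction in $(\theta_k,\theta_{k+1})$. The latter relation on pairs is transitive. For equal degrees this holds because the leading coefficients lie in a common open convex cone, and otherwise because the higher degree dominates. Hence $V_k$ is a group. For a pair $(i,j)$ allowed in $V_k$ we have
\begin{equation}\label{EQ:range}
i\prec_lj\quad\text{whenever}\quad k-\nu/\kappa_{ij}<l\le k+\nu/\kappa_{ij}.
\end{equation}
In particular $V_k\subseteq U_k\cap U_{k+1}$. We put $Y_k=Y_{\theta_k}$ and $S_k=Y_k^{-1}Y_{k+1}\in V_k$.

The first lemma constructs solutions with good dependence on~$s$, by the method of Levinson~\cite{Le}.

\begin{lemma}\label{LEM:levinson}
For each $k$, the system \eqref{EQ:normal} has a solution matrix $W_k$ which is meromorphic in $s\in B$, with poles in $\Sigma$, and satisfies $W_k^{-1}Y_k\in U_k$ for all $s\in B\setminus\Sigma$.
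\end{lemma}
\begin{proof}
We work on the ray $x=r\e^{\mathrm i\theta_k}$, $r\ge r_0$, and use the maximum norm. Put $\Lambda=L/x+R$. Choose $C_0$, $c>0$ and $r_0$ such that for $s\in B$ we have $\|L\|\le C_0$, $\|\Lambda\|\le C_0/r$, and $|\frac{d}{dr}\re(q_i-q_j)|\ge c$ for $i\ne j$. Let $M=4C_0+1$, and increase $r_0$ so that $r_0\ge2(M+1)/c$.

Let $H$ be a truncation of $\hat H$ at order $N$. Let $\delta(s)\ne0$ be holomorphic, with zeros in $\Sigma$, such that $\delta H$ is holomorphic in~$s$. Fix $j$, and let $u$ be the $j$th block column of $\delta Hx^L$. For $N$ large,
\[
\varrho:=u'-(Q'-q_j'+\Lambda)u=O(r^{-M-1})
\]
uniformly in~$s$. Define an operator $J$ on block columns by
\[
(Jh)_i(x)=\int_{x_i}^x\e^{(q_i-q_j)(x)-(q_i-q_j)(y)}\,h_i(y)\,dy,
\]
where $x_i=r_0\e^{\mathrm i\theta_k}$ if $i\prec_kj$, and $x_i=\infty$ otherwise.

If $\|h\|\le r^{-M-1}$, then $\|Jh\|\le r^{-M}/M$. For $x_i=\infty$ this holds because the kernel has modulus at most one. In the other case the kernel is at most $\e^{-c(r-|y|)}$, and $\e^{cr/2}r^{-M-1}$ is increasing, so the integral is at most $(2/c)r^{-M-1}$. Consequently $J\Lambda$ has norm less than $1/4$ with respect to $\sup r^M\|\cdot\|$. The equation $w=J(\Lambda w-\varrho)$ is therefore solved by a Neumann series, and $w$ is holomorphic in~$s$. Take $\delta^{-1}(u+w)\e^{q_j}$ as the $j$th block column of~$W_k$.

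For $s\notin\Sigma$ we get $W_k=(H_{\theta_k}+O(r^{C_0-M}))x^L\e^Q$. So $W_k$ is invertible, and the constant matrix $T=W_k^{-1}Y_k$ satisfies $\e^QT\e^{-Q}=I+O(r^{3C_0-M})\to I$. This means that $T\in U_k$.
\end{proof}

The next lemma recovers the multisums from these solutions. It is purely algebraic.

\begin{lemma}\label{LEM:gauss}
Let $\cal R$ be a ring of complex-valued functions on some set. Let $T_k$ and $S_k$ $(k\in\set Z)$ be functions on this set with values in $U_k$ and $V_k$, respectively. If all $G_k=T_kS_kT_{k+1}^{-1}$ have entries in $\cal R$, then so do all $T_k$ and~$S_k$.
\end{lemma}
\begin{proof}
It suffices to treat the $T_k$. We use induction on the number of blocks, the case of one block being trivial. Let $\kappa=\max\kappa_{ij}$ and $\mu=\nu/\kappa$. Put $i\ne j$ in the same class if $\kappa_{ij}<\kappa$. There are at least two classes, and each $\prec_k$ orders them.

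Let $\cal P_k$ be the group of matrices that are triangular with respect to this order of the classes and whose diagonal class blocks have determinant one. Let $\sigma$ be the map which keeps only the diagonal class blocks. It is a homomorphism on~$\cal P_k$, and $U_k\subseteq\cal P_k$.

The orders of the classes at $k-\mu$ and $k+\mu$ are opposite. We have $G_{k-\mu}\cdots G_{k+\mu-1}=b_-b_+$, where by \eqref{EQ:range}
\[
b_-=T_{k-\mu}S_{k-\mu}\cdots S_{k-1}\in\cal P_{k-\mu},\qquad
b_+=S_k\cdots S_{k+\mu-1}T_{k+\mu}^{-1}\in\cal P_{k+\mu}.
\]
Block Gaussian elimination applied to $b_-b_+$ inverts only blocks of determinant one. It shows that $b_-\sigma(b_-)^{-1}$ has entries in~$\cal R$. Since $b_-=G_{k-\mu}\cdots G_{k-1}T_k$ and $\det G_l=1$, the matrix $h=T_k\sigma(b_-)^{-1}\in\cal P_k$ has entries in~$\cal R$. The same then holds for $n_k:=h\sigma(h)^{-1}=T_k\sigma(T_k)^{-1}$, and for
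\[
\sigma(n_k^{-1}G_kn_{k+1})=\sigma(T_k)\,\sigma(S_k)\,\sigma(T_{k+1})^{-1}.
\]
The induction hypothesis, applied to each class, shows that $\sigma(T_k)$ has entries in~$\cal R$. Hence so does $T_k=n_k\sigma(T_k)$.
\end{proof}

Fix $s_0\in\Omega$. Take two of the solutions $PY_\theta$ of \eqref{EQ:system}, each attached to $0$ or $1$ and to a direction that is nonsingular at~$s_0$. Take also a path in $\set C\setminus Z(s_0)$ from the first ray to the second. For nonresonant $s$ near $s_0$, the continuation of the first solution along the path equals the second one times a matrix~$C(s)$. We call the germ of $C$ a \emph{connection matrix} at~$s_0$.

\begin{theorem}\label{THM:ring}
The entries of all connection matrices extend to meromorphic functions on $\Omega$ with poles in~$\Sigma$. The ring $\cal A$ which they generate is finitely generated, and it is stable under a subgroup of finite index of the deck group.
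\end{theorem}
\begin{proof}
Let $B$ be a small disk as above. Apply Lemma~\ref{LEM:gauss} to $T_k=W_k^{-1}Y_k$ and $G_k=W_k^{-1}W_{k+1}$. It shows that $Y_k$ and $S_k$ are meromorphic in $s\in B$ with poles in~$\Sigma$. Solving \eqref{EQ:system} along a fixed path preserves this property. So it is shared by the following finitely many connection matrices and their inverses:
\begin{itemize}
\item the $S_k$ with $0\le k<4\nu$, and the matrix $\e^{2\pi\mathrm iL}$ which relates $Y_{\theta+2\pi}$ to $Y_\theta$, at both points;
\item the monodromy matrices of $PY_0$ at $p=0$ along generators of the fundamental group of $\set C\setminus Z(s)$;
\item one matrix which connects the solutions $PY_0$ at $p=0$ and $p=1$.
\end{itemize}
Every connection matrix between grid directions is a product of these.

Now let $\theta\in(\theta_k,\theta_{k+1})$ be nonsingular at some $s_1\in B$. Near $s_1$ we have $S_k=S'S''$ with $S'=Y_k^{-1}Y_\theta$ and $S''=Y_\theta^{-1}Y_{k+1}$ in~$U_k$. Each pair has at most one singular direction in the interval. Hence in
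\[
S_k^{ij}=S'^{\,ij}+S''^{\,ij}+\sum_{i\prec_kl\prec_kj}S'^{\,il}S''^{\,lj}\qquad(i\prec_kj)
\]
one of the first two terms vanishes identically near~$s_1$. By induction on the distance of $i$ and $j$ in the order, the entries of $S'$ and $S''$ are polynomials in those of~$S_k$.

Thus at every point of $B$, the ring generated by the entries of all connection matrices is generated by the germs of the same finitely many functions. These rings form a locally constant sheaf, and $\Omega$ is simply connected. This proves everything but the last claim. For that, note that a subgroup of finite index fixes all the algebraic functions from which $\cal A$ was defined.
\end{proof}

The same construction gives a growth estimate.

\begin{proposition}\label{PROP:growth}
Let $\varphi\in\cal A$, and consider a lift to $\Omega$ of a real half-line $[t_1,\infty)$. There is a constant $C$ such that $|\varphi(t)|\le\exp(t^C)$ for arbitrarily large~$t$.
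\end{proposition}
\begin{proof}
We write $C$ for various constants. Call a function of $t$ \emph{small} if it is at most $t^C$ in modulus, and \emph{moderate} if it is at most $\exp(t^C)$. Algebraic functions are small, and $\|R_l\|\le t^{Cl}$. The arguments of the $c_{ij}$ converge as $t\to\infty$. So we can use one grid for all large $t$, and it stays at a positive distance from the singular directions.

Let $\lambda$ be a nonconstant difference of eigenvalues of~$L$. Then $\lambda$ is small, and its real or imaginary part is eventually monotone with derivative at least $t^{-C}$ in modulus. For large enough $C'$, the points of $[t,t+1]$ at which $\lambda$ is within $t^{-C'}$ of an integer therefore have measure~$o(1)$. We restrict $t$ to an unbounded set on which this happens for no such~$\lambda$. There $\|(k+\ad L_i)^{-1}\|\le(kt)^C$, and \eqref{EQ:H} gives $\|H_k\|\le(kt)^{Ck}$.

For each such $t$, carry out the proof of Lemma~\ref{LEM:levinson} with $\delta=1$. The numbers $C_0$, $1/c$, $M$, $N$ can be taken small, and $r_0$ can be taken to be a power of~$t$. Then $\sup r^{M+1}\|\varrho\|$ is moderate, and so is $W_k(r_0\e^{\mathrm i\theta_k})$. By Gronwall's inequality, $W_k$ is moderate on every fixed arc of $|x|=r_0$. So is its inverse, because
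\[
\det W_k=\det Y_k=x^{\tr L}\,\e^{\tr Q}\exp\int_\infty^x\tr R .
\]
Lemma~\ref{LEM:gauss}, applied to the ring of moderate functions, shows that $S_k^{\pm1}$ and the values of $(PY_0)^{\pm1}$ at $x=r_0\e^{\mathrm i\theta_0}$ are moderate.

The remaining generators of $\cal A$ involve finitely many paths between these base points. By Hardt's triviality theorem~\cite{Ha}, the paths can be chosen to depend semialgebraically and continuously on $t$ for large~$t$. Their lengths, and the norm of $A$ on them, are then small. By Gronwall's inequality all generators are moderate, and hence so is~$\varphi$.
\end{proof}

\section{Limits with a Parameter}

Let $t$ be transcendental over~$K$. Every element of $\set F_t$ is the value at $t$ of a unique germ of an algebraic function over~$K$. This identifies $\set F_t$ with $\set A$, and it allows us to place any D-finite number in a family.

\begin{lemma}\label{LEM:limit}
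Let $\xi\in\cal D_{\set F_t}$. There are a system \eqref{EQ:system}, a point $s_0\in\Omega$ above~$t$, a connection matrix $C$ at $s_0$, and vectors $u,v\in\set A^n$ such that $\xi=(u^{\mathrm T}Cv)(s_0)$.
\end{lemma}
\begin{proof}
Let $\xi=\lim a_l$ as in the definition. As in~\cite{HK}, we put $g(z)=(1-z)\sum_la_lz^l$. This series is D-finite over~$\set F_t$. By Abel's theorem it tends to $\xi$ along every ray that approaches $1$ nontangentially from within the unit disk. Let \eqref{EQ:system} be a companion system for~$g$, with solution $\mathbf g=(g,g',\dots)^{\mathrm T}$. The point $s_0$ is not resonant, since $t$ is transcendental. From now on everything is evaluated at~$s_0$.

At $p=0$, the vector $\hat w=\hat H^{-1}P^{-1}\mathbf g$ is a formal Laurent series in $1/x$ over $\set F_t$ with $\hat w'=(Q'+L/x)\hat w$. It vanishes in all blocks with $q_i\ne0$, and its coefficient of $x^k$ lies in $\ker(L-k)$. Hence $\hat w$ is a Laurent polynomial, equal to $x^L\e^Qv$ for some $v\in\set F_t^n$. Since $\mathbf g$ converges, multisummation gives $\mathbf g=PY_\theta v$.

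At $p=1$, choose a nonsingular direction $\theta'$ with $|m\theta'|<\pi/2$. We also require that along it the real parts of all nonzero $q_i$ and $q_i-q_j$ grow like their leading terms. Continuing $\mathbf g$ inside the unit disk gives $\mathbf g=PY_{\theta'}Cv$ with a connection matrix~$C$. Splitting $Cv$ into its blocks gives $g=\sum_i\e^{q_i}g_i$. Each $g_i$ has an asymptotic expansion in terms $x^\beta(\log x)^l$, whose coefficients are $\set F_t$-linear forms in~$Cv$. If this expansion is zero, then the corresponding formal solution of the companion system has first component zero. In that case the $i$th block of $Cv$ is zero, and $g_i=0$.

A nonzero finite sum of terms $x^\beta(\log x)^l$ with $\re\beta\ge0$ does not tend to zero on a ray. So a nonzero $g_i$ cannot decay faster than every power of~$x$. By considering the dominant term of the bounded function~$g$, we see that $g_i=0$ whenever $\e^{q_i}$ grows. Thus $g$ differs by $o(1)$ from the term with $q_i=0$, which we take to be zero if there is no such block. By the same fact, $\xi$ is the constant coefficient in the expansion of this term. It is therefore of the form $u^{\mathrm T}Cv$ with $u\in\set F_t^n$.
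\end{proof}

\begin{definition}\label{DEF:tame}
An analytic function $\psi$ on a domain in $\set C$ is \emph{tame} over $K$ if there is a finite set $\cal S\subseteq\bar K$ with the following properties.
\begin{enumerate}
\item[\rm(T1)] A germ of $\psi$ extends to a meromorphic function on the universal covering $\Omega$ of $\set C\setminus\cal S$.
\item[\rm(T2)] Its poles lie above points which are algebraic of bounded degree over~$K$.
\item[\rm(T3)] Its branches, that is, its images under the deck group, lie in a finitely generated algebra of meromorphic functions on $\Omega$ over the field $\cal M$ of all meromorphic functions on $\set C\setminus\cal S$.
\end{enumerate}
\end{definition}

These properties persist when $\cal S$ is enlarged. We can now state the structure theorem.

\begin{theorem}\label{THM:tame}
Let $\psi$ be analytic on a domain, and suppose that $\psi(t)\in\cal D_{\set F_t}$ for uncountably many~$t$. Then $\psi$ is tame over~$K$. Moreover, each branch of $\psi$ on a real half-line $[t_1,\infty)$ satisfies $|\psi(t)|\le\exp(t^C)$ for some $C$ and arbitrarily large~$t$.
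\end{theorem}
\begin{proof}
We may discard the countably many $t\in\bar K$. Since $\set A$ and each ring $\cal A$ are countable, Lemma~\ref{LEM:limit} involves only countably many functions $\varphi=u^{\mathrm T}Cv$. Here we enlarge $\cal S$ so that $u$ and $v$ are holomorphic. Each $\Omega$ is a countable union of small disks. Hence some $\varphi$ agrees with $\psi$ at uncountably many points of one disk, and so it is a continuation of~$\psi$.

Properties (T1) and (T2) follow from Theorem~\ref{THM:ring}. For (T3), take the generators of the finitely many translates of~$\cal A$, together with the branches of the entries of $u$ and~$v$. The growth estimate is Proposition~\ref{PROP:growth}.
\end{proof}

\begin{example}
By \eqref{EQ:sin}, there can be infinitely many poles. The number $t^t$ is a value of the D-finite function $(1+z)^t$, so it lies in $\cal D_{\set F_t}$ by the evaluation theorem recalled in Section~\ref{SEC:closure}. Its branches $\e^{2\pi\mathrm ikt}t^t$ span a space of infinite dimension over~$\set C$, but they all lie in $\cal M[t^t]$.
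\end{example}

\section{Algebraic Values}

Property (T2) raises the question of whether all zeros of a D-finite function can be algebraic of bounded degree. We prove a more general finiteness theorem by Siegel's method~\cite{Sh}. The zero estimate in the proof is of the type studied by Bertrand and Beukers~\cite{BB}, and Schwarz lemmas on punctured domains were used for a related purpose by Bertrand~\cite{Be}.

In this section, $Z\subseteq\Qb$ is a finite set. A vector of analytic functions on the universal covering of $\set C\setminus Z$ is called \emph{multiplicative} if each deck transformation multiplies it by a constant scalar. A vector of entire functions is an example.

\begin{lemma}\label{LEM:siegel}
Let $y\ne0$ be a multiplicative solution of $y'=Ay$, where $A\in\set Q(z)^{n\times n}$ has its poles in~$Z$. Then there are only finitely many $\alpha\in\Qb\setminus Z$ for which $y(\alpha)$ lies in a subspace $W\subseteq\set C^n$ that is defined over $\set Q(\alpha)$ and satisfies $[\set Q(\alpha):\set Q]\dim W\le n/4$, provided that the components of $y$ are linearly independent over $\set Q(z)$.
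\end{lemma}
\begin{proof}
Let $\alpha_1,\dots,\alpha_m$ be pairwise nonconjugate points of this kind, with degrees $d_j$ and subspaces~$W_j$. We will bound~$m$. For row vectors $P\in\set Q(z)^n$ put $\nabla P=P'+PA$, so that $(Py)'=(\nabla P)y$.

\smallskip\noindent\emph{Choice of a subsystem.}
Let $N\ne0$ be a $\nabla$-stable subspace of $\set Q(z)^n$. Let the rows of $E$ be a basis of the module $N\cap\set Q[z]^n$. Then $E$ has a polynomial right inverse, so $\nabla E=A_NE$ where $A_N$ has no poles other than those of~$A$. Put
\[
r_j(N)=\dim E(\alpha_j)W_j,\qquad \mu(N)=\frac1{\dim N}\sum_jd_jr_j(N).
\]
The whole space has $\mu\le m/4$. Choose $N$ so that $\mu(N)+m\dim N/(4n)$ is minimal, and write $\mu=\mu(N)$ and $b=\dim N$. Then $\mu\le m/2$, and
\begin{equation}\label{EQ:stable}
\mu(N')\ge\mu+m/(4n)\quad\text{for all stable subspaces }0\ne N'\subsetneq N.
\end{equation}
We replace $y$, $A$, $W_j$ by $Ey$, $A_N$, $E(\alpha_j)W_j$. The new vector $y$ has $b$ components, and it is nonzero by linear independence. Let $q\in\set Z[z]$ vanish only at poles of $A$ and satisfy $qA\in\set Z[z]^{b\times b}$.

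\smallskip\noindent\emph{The auxiliary function.}
Let $M$ be a large integer. Constants implied by $O$ may depend on everything except~$M$. Put $T=\lceil(\mu+m/(8n))M\rceil\le\frac34mM$. We look for a nonzero $P\in\set Z[z]^b$ of degree less than $T$ such that $P_k=q^k\nabla^kP$ satisfies
\[
P_k(\alpha_j)W_j=0\qquad(0\le k<M,\ 1\le j\le m).
\]
These are $b\mu M$ linear equations over $\set Q$ in $bT$ unknowns. The recurrence $P_{k+1}=qP_k'-kq'P_k+P_kqA$ shows that they can be written with integer coefficients bounded by $\e^{M\log M+O(M)}$. Since $\mu M/(T-\mu M)\le4n$, Siegel's lemma gives a solution whose coefficients are bounded by
\[
H=\e^{4nM\log M+O(M)}.
\]
For every local solution $\eta$ of the system with $\eta(\alpha_j)\in W_j$, the function $P\eta$ vanishes to order at least $M$ at~$\alpha_j$.

\smallskip\noindent\emph{The zero estimate.}
We claim that $P_0,\dots,P_{b-1}$ are linearly independent. Otherwise, for some $b'<b$, the vectors $P_0,\dots,P_{b'-1}$ form a basis of a stable subspace~$N'$. The matrix with these rows is $\Theta E'$, where $E'$ is a module basis for $N'$ as above and $\Theta$ is a polynomial matrix. The polynomial $\det\Theta\ne0$ divides the maximal minors, so its degree is at most $b'T+O(1)$.

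There are $r_j(N')$ solutions $\eta$ as above for which the vectors $E'\eta$ are independent at~$\alpha_j$. For each of them, $\Theta E'\eta$ vanishes there to order at least $M-b$. Hence $\det\Theta$ vanishes to order at least $r_j(N')(M-b)$ at $\alpha_j$ and at its conjugates. This gives $\mu(N')(M-b)\le T+O(1)$, which contradicts \eqref{EQ:stable} for large~$M$.

\smallskip\noindent\emph{The upper bound.}
Put $F=Py$, $g=|Z|$, $\omega=\prod_{p\in Z}(z-p)$ and $a=\lfloor mM/(4g+4)\rfloor$. Choose a product $\chi$ of complex powers of the $z-p$ such that $\chi y$ is single-valued. Then
\[
G=\chi F\omega^a\prod_j(z-\alpha_j)^{-M}
\]
is holomorphic on $\set C\setminus Z$. By Gronwall's inequality, $\|\chi y\|\le\e^{O(R^\rho)}$ on the circles $|z|=R$ and $|z-p|=1/R$, where $\rho\ge1$ depends only on the original matrix~$A$. Since $mM-T\ge(g+1)a$, we have $|G|\le H\e^{O(M+R^\rho)}R^{-a}$ on all these circles. Take $R=M^{1/\rho}$, and apply the maximum principle and Cauchy's inequalities. On a fixed small circle away from $Z$ we obtain
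\[
|F^{(k)}|\le H\exp\Bigl(-\frac{m}{(4g+4)\rho}M\log M+O(M)\Bigr)\qquad(k<b).
\]

\smallskip\noindent\emph{The lower bound.}
The determinant of $P_0,\dots,P_{b-1}$ is a nonzero integer polynomial of degree~$O(M)$. Its leading coefficient is at least one in modulus, so it has modulus at least $\e^{-O(M)}$ somewhere on the small circle. At this point, Cramer's rule applied to $P_ky=q^kF^{(k)}$ gives
\[
\|y\|\le\e^{O(M)}H^{b-1}\max_{k<b}|F^{(k)}|.
\]
A nonzero solution is bounded away from zero on the circle. Letting $M\to\infty$, we find $m\le16n^2(g+1)\rho$.
\end{proof}

A single algebraic value puts the vector of all monomials in the functions and their derivatives into a subspace of small relative dimension. This leads to the following theorem.

\begin{theorem}\label{THM:finite}
Let $f_0\ne0$ and $f_1$ be D-finite over~$\Qb$. Suppose that the vector $(f_0,f_1)$ is multiplicative and that $f_1/f_0$ is transcendental over $\set Q(z)$. Then for every $d$ there are only finitely many $\alpha\in\Qb\setminus Z$ such that $f_1(\alpha)=\beta f_0(\alpha)$ for some $\beta$ with $[\set Q(\alpha,\beta):\set Q]\le d$.

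In particular, if $f$ is a transcendental entire function which is D-finite over $\Qb$, then $[\set Q(\alpha,f(\alpha)):\set Q]\le d$ holds for only finitely many~$\alpha$.
\end{theorem}
\begin{proof}
Taking a common left multiple of conjugate operators, we see that $f_0$ and $f_1$ are D-finite over~$\set Q$. Let $\cal G_D$ be the $\set Q(z)$-space spanned by all products of $D$ factors from the functions $f_0^{(k)}$, $f_1^{(k)}$ with $k\ge0$. It is closed under differentiation, and its dimension grows at most polynomially in~$D$. So we can fix $D$ such that $n=\dim\cal G_D$ and $n'=\dim\cal G_{D-1}$ satisfy $n-n'\le n/(4d)$.

Choose bases $y$ of $\cal G_D$ and $w$ of $\cal G_{D-1}$ consisting of such products. Then $y$ is multiplicative, and it solves a system over $\set Q(z)$, whose poles we add to~$Z$. Write $f_iw=B_iy$ with $B_i\in\set Q(z)^{n'\times n}$.

Let $\beta\in\overline{\set Q(z)}$ have minimal polynomial $\chi$ of degree~$k$. The graded ring $\cal G=\bigoplus_D\cal G_D$ is a domain, and its element $f_0^k\chi(f_1/f_0)$ is nonzero. In $\cal G\otimes\overline{\set Q(z)}$, this element is not a zero divisor, and it is a multiple of $f_1-\beta f_0$. Therefore $B_1-\beta B_0$ has rank~$n'$. It follows that the maximal minors of $B_1-XB_0$ generate the unit ideal of $\set Q(z)[X]$. Hence, for all but finitely many $\alpha$, the matrix $B_1(\alpha)-\beta B_0(\alpha)$ has rank $n'$ for every $\beta\in\set C$.

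If $\alpha$ and $\beta$ are as in the theorem, then $y(\alpha)$ lies in the kernel of this matrix. Let $W$ be the sum of the conjugates of the kernel over $\set Q(\alpha)$. Then $[\set Q(\alpha):\set Q]\dim W\le d(n-n')\le n/4$, and Lemma~\ref{LEM:siegel} applies. The last statement is the case $f_0=1$, $f_1=f$.
\end{proof}

\begin{example}
Let $V\in\Qb[z]$, and let $f$ be any nonpolynomial solution of $f''=Vf$. Then $f(\alpha)$ is irrational for all but finitely many $\alpha\in\set Q$, and $f$ has only finitely many zeros of any given degree over~$\set Q$.
\end{example}

\section{Quotients, Values and Roots}\label{SEC:closure}

We now return to the three questions. For positive statements we use the evaluation theorem of~\cite[Section~4]{HK}, in the following case. Let $\set F$ be algebraically closed, and let $f$ solve a linear differential equation over $\set F(z)$. If all derivatives of $f$ at one ordinary point in $\set F$ belong to $\cal D_{\set F}$, then the same holds, after analytic continuation, at every ordinary point in~$\set F$.

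The first lemma extracts the consequence of (T3) that we need. Its proof uses the argument behind Samuel's unit theorem~\cite{Sa}.

\begin{lemma}\label{LEM:unit}
Let $f\ne0$ be D-finite over $K$, and suppose that $1/f$ is tame. Then the branches of $f$ lie on finitely many complex lines.
\end{lemma}
\begin{proof}
Enlarge $\cal S$ to contain the singularities of an equation for~$f$, and let $\Gamma$ be the deck group. The branches of $f$ span a complex vector space $V$ of finite dimension. By (T3), they are units of a finitely generated $\cal M$-algebra $\cal B$, which is a domain.

Take a normal projective model over $\cal M$ of the quotient field of~$\cal B$. The generators of $\cal B$ have poles along finitely many prime divisors, and a unit has no zeros or poles elsewhere. Each of the corresponding valuations takes only finitely many values on $V\setminus\{0\}$. So the branches have only finitely many different divisors. Two branches with the same divisor have a quotient that is algebraic over~$\cal M$. Hence the $\gamma\in\Gamma$ for which $\gamma f/f$ is algebraic over $\cal M$ form a subgroup $\Gamma_1$ of finite index.

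The functions $u$ that are algebraic over $\cal M$ and satisfy $uf\in V$ form a complex space of finite dimension. Each of them has a finite $\Gamma$-orbit, so all of them are fixed by a subgroup $\Gamma_2\subseteq\Gamma_1$ of finite index. Let $\gamma\in\Gamma_2$ and $\gamma f=uf$. Then $u^jf=\gamma^jf\in V$ for all $j\ge0$. Thus $u$ is algebraic over $\set C$, hence constant. So $\Gamma_2$ preserves the line~$\set Cf$.
\end{proof}

\begin{theorem}\label{THM:recip}
Let $K=\set Q$, and let $f\ne0$ be an analytic function which is D-finite over~$\Qb$.
\begin{enumerate}
\item If $1/f(t)\in\cal D_{\set F_t}$ for uncountably many $t$, then $f'/f$ is algebraic.
\item If $f$ is a continuation of a series in $\Qb[[z]]$ and $f'/f$ is algebraic, then $1/f(t)\in\cal D_{\set F_t}$ for all transcendental~$t$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. By Theorem~\ref{THM:tame}, $1/f$ is tame. By Lemma~\ref{LEM:unit}, there are finitely many branches $g_1,\dots,g_k$ of $f$ which represent all branches up to constant factors. Their product $g$ is multiplicative and D-finite over~$\Qb$. By (T2), its zeros lie above algebraic points of bounded degree.

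There are only finitely many such points. This is clear if $g'/g$ is algebraic. Otherwise it follows from Theorem~\ref{THM:finite} with $f_0=g'$, $f_1=g$ and $\beta=0$. We add these points to~$\cal S$.

Now $f'/f$ is holomorphic on a finite covering of $\set C\setminus\cal S$. In a local coordinate $w$ at a puncture of this covering, we can write $f=w^\lambda\e^{h(w)}$ with $h$ holomorphic in a punctured disk. Gronwall's inequality gives $\re h\le C|w|^{-\rho}$. By the Borel--Carath\'eodory inequality, $h$ has at most a pole. So $f'/f$ is meromorphic on the compactified covering, and hence algebraic.

2. The series $f'/f$ has algebraic coefficients, so it is algebraic over $\Qb(z)$. If $f$ vanishes to order $k$ at zero, then $u=z^k/f\in\Qb[[z]]$ is D-finite over~$\Qb$. The derivatives of $u$ at a small rational ordinary point are sums of convergent series with P-recursive terms, so they lie in $\cal D_{\Qb}$. The evaluation theorem gives $u(t)\in\cal D_{\set F_t}$, and $1/f(t)=t^{-k}u(t)$.
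\end{proof}

We next consider evaluation. Polynomials with D-finite coefficients preserve D-finite numbers, since these form a ring. No other D-finite function over $\Qb$ does.

\begin{theorem}\label{THM:values}
Let $K=\set Q$, and let $f$ be D-finite over $\Qb$ but not a polynomial. Put $\xi=\pi/\sin\pi t$ if $f$ extends to an entire function, and $\xi=t+\pi$ otherwise. For almost all $t$ we have $\xi\in\cal D_{\set Q(t)}$, and no branch of $f$ takes a value in $\cal D_{\set F_t}$ at~$\xi$.
\end{theorem}
\begin{proof}
The first claim follows from \eqref{EQ:sin} and $\pi\in\cal D_{\set Q}$. There are countably many branches, so by Theorem~\ref{THM:tame} it suffices to show that no branch of $\psi(t)=f(\xi)$ is tame. If $f$ is entire, then $\psi$ has an essential singularity at every integer, which contradicts (T1).

In the other case, let $Z\subseteq\Qb$ be the set of singularities of an equation for~$f$. Then $\psi$ can be continued along every path avoiding $Z-\pi$. The points of $Z-\pi$ are transcendental. If $\psi$ were tame, then by (T1) and (T2) all its branches would be holomorphic at these points as well. By the monodromy theorem $f$ would be entire, a contradiction.
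\end{proof}

For roots, the obstruction comes from the critical values.

\begin{theorem}\label{THM:roots}
Let $f$ be a nonconstant D-finite function, and let $\psi$ be a local compositional inverse of~$f$. Suppose that $\psi(t)\in\cal D_{\set F_t}$ for uncountably many~$t$. Then the branches of $f$ have altogether only finitely many critical values at ordinary points, and these values lie in~$\bar K$.
\end{theorem}
\begin{proof}
By Theorem~\ref{THM:tame}, $\psi$ is tame. Regard $f$ as a function on the universal covering of its set of ordinary points. Suppose that $f'(z_0)=0$ and $f(z_0)\notin\cal S$. Join a point in the image of $\psi$ to $z_0$ by a path that avoids $f^{-1}(\cal S)$ and all other critical points. By (T1), $\psi$ can be continued along the image of this path. It has a finite limit at the endpoint, so it is holomorphic there. Differentiating $f(\psi(t))=t$ contradicts $f'(z_0)=0$.
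\end{proof}

\begin{corollary}\label{COR:main}
Let $K\subseteq\set C$ be any countable field. For almost all $t$, the ring $\cal D_{\set F_t}$ contains neither $1/\log t$, nor $\e^{\e^t}$, nor any solution $z$ of $J_0(z)=t$. Consequently, for almost all $t$ and for both $\set F=K(t)$ and $\set F=\set F_t$, the ring $\cal D_{\set F}$ is not a field, is not closed under the exponential function, and does not contain the roots of all entire D-finite functions in $\set F[[z]]$.
\end{corollary}
\begin{proof}
The branches $\log t+2\pi\mathrm ik$ are pairwise nonproportional, so $1/\log t$ is not tame by Lemma~\ref{LEM:unit}. The function $\e^{\e^t}$ violates the growth estimate in Theorem~\ref{THM:tame}. The real extreme values of $J_0$ are nonzero and tend to zero, so there are infinitely many critical values, and Theorem~\ref{THM:roots} applies.

For the consequences we may assume $\re t>0$, after replacing the generator $t$ by $1+t$ or $1-t$. Then the power series of $2\operatorname{artanh}\frac{t-1}{t+1}$ and of $\e^t$ show that $\log t$ and $\e^t$ lie in $\cal D_{K(t)}$. Finally, $J_0(z)-t\in K(t)[[z]]$ is entire and D-finite, and it has roots.
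\end{proof}

\begin{example}
Let $K=\set Q$. For almost all $t$, no value of the Lambert function $W(t)$ is D-finite over~$\set F_t$, because $z\e^z$ has the transcendental critical value $-1/\e$. Properties (T1) and (T3) are preserved by products and derivatives, and Lemma~\ref{LEM:unit} uses only these two. So $\log\log t$ and $\sqrt{\log t}$ are not D-finite either.
\end{example}

\section{Open Questions}

The results above describe what D-finite numbers cannot do for formal reasons. Several questions remain.

\smallskip\noindent
{\bf The rational field.}
Our proofs move the parameter, and this is impossible for a fixed algebraic number. We expect that $1/\log2$ and $\e^\e$ are not in $\cal D_{\Qb}$. Exceptional parameters do occur, since $1/\log(-1)$ is D-finite. Are the roots of unity the only algebraic numbers $t\ne0,1$ for which $1/\log t\in\cal D_{\Qb}$?

\smallskip\noindent
{\bf The unit group.}
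Theorem~\ref{THM:recip} determines the units among the values $f(t)$. The ring $\cal D_{\set F_t}$ has further units, such as $t^t$ and $\sin\pi t$. Is every unit, for almost all~$t$, a product of a unit of $\cal D_{\bar K}$, values of the Gamma function and their reciprocals, and exponentials of abelian integrals?

\smallskip\noindent
{\bf Multivalued functions.}
The proof of Lemma~\ref{LEM:siegel} lets the radius $R$ tend to infinity, and for this it needs a multiplicative solution. Does an arbitrary transcendental D-finite function over $\Qb$ take rational values at only finitely many rational points of a compact interval?

\begin{thebibliography}{99}\small
\bibitem{Ax} J. Ax, On Schanuel's conjectures, \emph{Ann. of Math.} 93 (1971), 252--268.
\bibitem{BV} D. G. Babbitt and V. S. Varadarajan, Local moduli for meromorphic differential equations, \emph{Ast\'erisque} 169--170 (1989).
\bibitem{Be} D. Bertrand, Un th\'eor\`eme de Schneider--Lang sur certains domaines non simplement connexes, \emph{S\'em. Delange--Pisot--Poitou} 16 (1974--75), exp.~G18.
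\bibitem{BB} D. Bertrand and F. Beukers, \'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985), 181--192.
\bibitem{Bo} P. Boalch, Geometry and braiding of Stokes data; fission and wild character varieties, \emph{Ann. of Math.} 179 (2014), 301--365.
\bibitem{Cl} B. Cloitre, From a symmetry between $\e$ and $\pi$ to the holonomic triangle, arXiv:2601.04242.
\bibitem{Dr} T. Dreyfus, A density theorem in parametrized differential Galois theory, \emph{Pacific J. Math.} 271 (2014), 87--141.
\bibitem{FV} P. Flajolet and B. Vall\'ee, Continued fractions, comparison algorithms, and fine structure constants, \emph{CMS Conf. Proc.} 27 (2000), 53--82.
\bibitem{Ga} C. Gasbarri, Horizontal sections of connections on curves and transcendence, arXiv:0910.1285.
\bibitem{Ha} R. M. Hardt, Semi-algebraic local-triviality in semi-algebraic mappings, \emph{Amer. J. Math.} 102 (1980), 291--302.
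\bibitem{HS} W. A. Harris and Y. Sibuya, The reciprocals of solutions of linear ordinary differential equations, \emph{Adv. Math.} 58 (1985), 119--132.
\bibitem{vdH} J. van der Hoeven, Efficient accelero-summation of holonomic functions, \emph{J. Symbolic Comput.} 42 (2007), 389--428.
\bibitem{HK} H. Huang and M. Kauers, D-finite numbers, \emph{Int. J. Number Theory} 14 (2018), 1827--1848.
\bibitem{Le} N. Levinson, The asymptotic nature of solutions of linear systems of differential equations, \emph{Duke Math. J.} 15 (1948), 111--126.
\bibitem{LR} M. Loday-Richaud, Stokes phenomenon, multisummability and differential Galois groups, \emph{Ann. Inst. Fourier} 44 (1994), 849--906.
\bibitem{PS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{Sa} P. Samuel, \`A propos du th\'eor\`eme des unit\'es, \emph{Bull. Sci. Math.} 90 (1966), 89--96.
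\bibitem{Sh} A. B. Shidlovskii, \emph{Transcendental Numbers}, de Gruyter, 1989.
\end{thebibliography}

\end{document}
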